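\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}

\title{Determination of convex functions among nonconvex ones via Crandall--Pazy directions in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the slope and the Crandall--Pazy direction of a convex function determine it, up to a constant, among all continuous functions: the competitor need not be convex, smooth or bounded from below. No linear structure is needed either. The result holds whenever the gradient flow satisfies the evolution variational inequality, and so applies in Hadamard and Wasserstein spaces. In this setting, if two convex functions have the same slope, the Lipschitz constant of their difference equals the distance between their directions. In Hadamard spaces we also solve the eikonal equation with a Neumann condition at infinity for every lower semicontinuous quasiconvex datum.
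\end{abstract}

\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\section{Introduction}

The slope of a function $f$ on a metric space $(X,d)$,
\[
s_f(x)=\limsup_{y\to x}\frac{\max\{f(x)-f(y),0\}}{d(x,y)},
\]
records how fast $f$ can decrease at $x$, but not in which direction. Nevertheless, for lower semicontinuous (lsc) convex functions on a Hilbert space $\HH$ that are bounded from below,
\begin{equation}\label{eq:classical}
s_f=s_g\quad\implies\quad f=g+\text{cst}.
\end{equation}
This was proved in \cite{BCD} for $\mathcal C^2$ functions, where $\inf s_f=0$ suffices, and in \cite{PSV} in general. It was extended to Banach spaces in \cite{TZ}. The nonconvex versions \cite{DS,DLS} keep the lower bound, and prescribe the values of the function at its critical points and along its asymptotically critical sequences.

Without a lower bound, \eqref{eq:classical} fails already for linear functions. Daniilidis, Salas and Tapia-Garc\'ia \cite{DST} identified a candidate for the missing datum: the \emph{Crandall--Pazy direction} $p_f$, that is, the element of least norm of $\overline{\partial f(\HH)}$. Every subgradient curve $\gamma$ of $f$ satisfies $\gamma(t)/t\to-p_f$, so prescribing $p_f$ is a Neumann condition at infinity for the eikonal equation $s_u=\ell$. They proved that
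\begin{equation}\label{eq:DST}
\left.\begin{array}{r} f,g\text{ convex},\quad s_f=s_g\\ p_f=p_g\end{array}\right\}\quad\implies\quad f=g+\text{cst}
\end{equation}
for functions of class $\mathcal C^{1,1}_{\rm loc}$, and for lsc functions when $p_f\in\partial f(\HH)$. They conjectured it for all lsc convex functions.

As a uniqueness statement for a boundary value problem, \eqref{eq:DST} is restricted to convex solutions. Its formulation also relies on the linear structure, although the equation is purely metric. This work removes both restrictions. We allow any complete metric space on which $f$ has a gradient flow in the sense of the evolution variational inequality. We assign to an arbitrary function $g$ its \emph{decay rate}
\begin{equation}\label{eq:rho}
\rho(g):=\inf\{c\ge0\,:\ g+c\,d(\cdot,o)\text{ is bounded from below}\}\in[0,+\infty],
\end{equation}
where $o$ is a base point, and we define what it means for $g$ to descend in a given direction (Definition~\ref{def:descend}). Our main result (Theorem~\ref{thm:main}) is
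\begin{equation}\label{eq:main}
\left.\begin{array}{r} f\text{ convex},\quad g\text{ continuous},\quad s_f=s_g\\ g\text{ descends in the direction }p_f\end{array}\right\}\quad\implies\quad f=g+\text{cst}.
\end{equation}
Without the condition on the direction we obtain the sharp bound $\Lip(f-g)\le2\rho(g)$. In a Hilbert space, it is enough in \eqref{eq:main} that $g(x)\ge\langle p_f,x\rangle-o(\|x\|)$. Convexity of $g$ is thus a conclusion, and to our knowledge this is new even in $\R^n$. Continuity of $g$ is only needed on sets where its slope is bounded. This is automatic for lsc convex functions, so the conjecture of \cite{DST} is a special case.

When both functions are convex and have the same slope, we prove the identity
\begin{equation}\label{eq:isometry}
\Lip(f-g)=d_\infty(p_f,p_g),
\end{equation}
whose right-hand side is the speed at which the two gradient flows separate (Theorem~\ref{thm:isometry}). In the Wasserstein space it yields a determination result for log-concave solutions of Schr\"odinger equations (Corollary~\ref{cor:Schrodinger}).

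Finally, we address existence. On a Hadamard space, if $\ell$ is lsc and quasiconvex, the Neumann problem has exactly one solution, up to a constant, for each recession direction of $\ell$ (Theorem~\ref{thm:existence}). For $\ell\equiv1$ this is the classical correspondence between points at infinity and Busemann functions. We deduce a necessary and sufficient condition for a function with such a slope to be convex (Corollary~\ref{cor:criterion}). The closest earlier criterion is that of \cite{BDL}, which extends one from \cite{BCD}. It is valid in Banach spaces, but requires the function to be bounded from below and a power of its slope to be convex.

The proof in \cite{DST} differentiates $\|\nabla f-\nabla g\|^2$ along a gradient curve of $g$. Here there are no Hessians, and $g$ may have no gradient curves. We use instead a Harnack-type inequality for $f-g$, a first-order analogue of Wang's log-Harnack inequality \cite{Wang}. It comes from an estimate for curves perturbed by a gradient flow due to Monsaingeon, Tamanini and Vorotnikov \cite{MTV}. The inequality is preserved by the flow of $f$ and so produces new subsolutions of the eikonal equation. We compare them with $g$ through Ekeland's principle, a tool already used for determination in \cite{IZ}.

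\subsection{Preliminaries}

Throughout, $(X,d)$ is a complete metric space and $|x|:=d(x,o)$. Functions are proper, with values in $\R\cup\{+\infty\}$. The slope is $+\infty$ outside the domain and $0$ at isolated points of the domain. We write $\Lip(f-g)\le L$ if $\dom f=\dom g$ and $f-g$ is $L$-Lipschitz on this set. Geodesics are minimizing and have constant speed. For Hadamard spaces (complete CAT(0) spaces) we refer to \cite{BH}.

\begin{definition}
A function $g$ is \emph{regular} if it is lsc and its restriction to $\{s_g\le c\}$ is continuous for every $c<+\infty$.
\end{definition}

We use Ekeland's principle in the following forms.

\begin{lemma}\label{lem:Ekeland}
Let $u$ be lsc and $x\in\dom u$.
\begin{enumerate}
\item[(i)] If $c>\rho(u)$, there is $z$ with $s_u(z)\le c$ and $u(z)+c\,d(z,x)\le u(x)$. In particular, $\inf s_u\le\rho(u)$.
\item[(ii)] There are $x_n\to x$ with $s_u(x_n)<+\infty$ and $u(x_n)\to u(x)$.
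\item[(iii)] Let $c>\rho(u)$, and let $m:\dom u\to\R$ be bounded from above and such that $u-Nm$ (extended by $+\infty$) is lsc for all $N>0$. Then there are points $z_N\in\dom u$ with
\[
s_{u-Nm}(z_N)\le c\qquad\text{and}\qquad\liminf_{N\to\infty}m(z_N)\ge m(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $E=\{y: u(y)+c\,d(y,x)\le u(x)\}$ is closed and bounded, and $u$ is bounded from below on it. Ekeland's principle gives $z\in E$ with $u(z)\le u(y)+c\,d(y,z)$ for all $y\in E$. For $y\notin E$ this inequality follows from the triangle inequality.

(ii) Set $u=+\infty$ outside a closed ball around $x$ on which it is bounded from below, apply (i), and let $c\to\infty$.

(iii) Since $\rho(u-Nm)\le\rho(u)$, (i) applies to $u-Nm$. The resulting point satisfies $N(m(x)-m(z_N))\le u(x)-\inf\,(u+c\,d(\cdot,x))<+\infty$.
\end{proof}

We denote by $\Gamma(X)$ the class of lsc functions $f$ with the following two properties. First, any two points of $D:=\overline{\dom f}$ are joined by a geodesic in $D$. Second, from every $x\in D$ there starts a continuous curve $t\mapsto S_tx$, locally absolutely continuous and with values in $\dom f$ for $t>0$, which satisfies the \emph{evolution variational inequality}
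\begin{equation}\label{eq:EVI}
\frac12\frac{d}{dt}d^2(S_tx,y)\le f(y)-f(S_tx)\qquad\text{for all }y\in\dom f\text{ and a.e. }t>0.
\end{equation}
On a Hadamard space, and so on a Hilbert space, $\Gamma(X)$ is the class of all lsc convex functions \cite[Theorem~4.0.4]{AGS}. On the Wasserstein space $(\PP(\R^n),W_2)$ it contains the lsc functionals that are convex along generalized geodesics \cite[Theorem~11.2.1]{AGS}. Examples on Riemannian manifolds, Alexandrov spaces and RCD spaces are collected in \cite{MS}.

Every $f\in\Gamma(X)$ has the following properties, see \cite[Theorem~3.5, Proposition~3.6]{MS} and \cite[Theorem~3.2]{DaSa}.
\begin{itemize}
\item[(F1)] $(S_t)_{t\ge0}$ is a nonexpansive semigroup on $D$.
\item[(F2)] $f$ is convex along the geodesics of $D$, $s_f$ is lsc, and $f(x)-f(y)\le s_f(x)d(x,y)$ for $x\in\dom s_f$. In particular, $f$ is regular.
\item[(F3)] For $x\in\dom s_f$, the map $t\mapsto s_f(S_tx)$ is nonincreasing on $[0,+\infty)$, and
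\[
d(x,S_tx)\le\int_0^ts_f(S_rx)\,dr,\qquad f(x)-f(S_tx)=\int_0^ts_f^2(S_rx)\,dr.
\]
\item[(F4)] For $x\in D$, $y\in\dom f$ and $t>0$,
\begin{gather}
\frac{d^2(S_tx,y)}{2t}+f(S_tx)-f(y)+\frac t2s_f^2(S_tx)\le\frac{d^2(x,y)}{2t},\label{eq:EVI-end}\\
s_f^2(S_tx)\le s_f^2(y)+\frac{d^2(x,y)}{t^2}.\label{eq:smoothing}
\end{gather}
\end{itemize}
Integrating \eqref{eq:EVI} and using $f(S_rx)\ge f(x)-rs_f^2(x)$, we also get, for $x\in\dom s_f$ and $y\in\dom f$,
\begin{equation}\label{eq:EVI-start}
\frac{d^2(S_tx,y)}{2t}\le f(y)-f(x)+\frac{d^2(x,y)}{2t}+\frac t2s_f^2(x).
\end{equation}

\section{Crandall--Pazy directions in metric spaces}

Consider the Lipschitz curves $\gamma:[0,+\infty)\to X$ for which $|\gamma(t)|/t$ has a limit as $t\to\infty$, and the pseudometric
\[
d_\infty(\gamma,\nu):=\limsup_{t\to\infty}\frac{d(\gamma(t),\nu(t))}t.
\]
A \emph{direction} is a class $p=[\gamma]$ of such curves at zero distance from each other. Its \emph{speed} is $\|p\|:=\lim|\gamma(t)|/t$. There is only one direction of speed $0$.

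If $0<\rho(g)<+\infty$, we say that a sequence $(z_n)$ is \emph{steep} for $g$ if
\[
|z_n|\to\infty\qquad\text{and}\qquad g(z_n)/|z_n|\to-\rho(g).
\]
Such sequences exist by \eqref{eq:rho}.

\begin{definition}\label{def:descend}
A function $g$ \emph{descends in the direction} $p=[\gamma]$ if $\rho(g)=\|p\|$ and, in case $\|p\|>0$, every steep sequence for $g$ satisfies
\[
d\big(z_n,\gamma(|z_n|/\|p\|)\big)=o(|z_n|).
\]
\end{definition}

This condition is unaffected by continuous perturbations of $g$ that are bounded on bounded sets and sublinear at infinity. In a Hilbert space we identify a vector $p$ with the direction of $t\mapsto-tp$, and the condition on steep sequences reads $z_n/\|z_n\|\to-p/\|p\|$.

\subsection{Relation with gradient curves}

\begin{proposition}\label{prop:direction}
Let $f\in\Gamma(X)$, $\sigma:=\inf s_f$ and $x\in\dom s_f$. Then $s_f(S_tx)\to\sigma=\rho(f)$. The curve $t\mapsto S_tx$ defines a direction $p_f$ of speed $\sigma$, which does not depend on $x$, and $f$ descends in the direction $p_f$.
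\end{proposition}

\begin{proof}
The convergence follows from \eqref{eq:smoothing}, and $\rho(f)=\sigma$ follows from (F2) and Lemma~\ref{lem:Ekeland}(i). By (F3), $f(S_tx)/t\to-\sigma^2$ and $\limsup|S_tx|/t\le\sigma$. For each $c>\sigma$ the function $f+c|\cdot|$ is bounded from below, so $\liminf|S_tx|/t\ge\sigma^2/c$. Thus the speed is $\sigma$. Independence of $x$ is due to (F1).

Let $\sigma>0$, let $(z_n)$ be steep and put $t_n=|z_n|/\sigma$. By \eqref{eq:EVI-end},
\[
\frac{d^2(S_{t_n}x,z_n)}{2t_n^2}\le\frac{d^2(x,z_n)}{2t_n^2}+\frac{f(z_n)-f(S_{t_n}x)}{t_n}-\frac{\sigma^2}2\longrightarrow0.\qedhere
\]
\end{proof}

We call $p_f$ the \emph{Crandall--Pazy direction} of $f$. In a Hilbert space it is the vector considered in \cite{DST}.

\subsection{Relation with geodesic rays}

Part (i) of the next statement is essentially known \cite{KM,CL,HS}. We include a proof that covers both parts.

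\begin{proposition}\label{prop:rays}
Let $f\in\Gamma(X)$ and $x\in\dom s_f$.
\begin{enumerate}
\item[(i)] If $X$ is a Hadamard space, the geodesics $\zeta_t:[0,t]\to X$ from $x$ to $S_tx$ converge pointwise to a geodesic ray of speed $\inf s_f$, which represents $p_f$.
\item[(ii)] If $X=\PP(\R^n)$ and $\lambda\cdot\mu$ denotes the image of $\mu$ under the dilation of ratio $\lambda$, then $t^{-1}\cdot S_tx$ converges in $\PP(\R^n)$ to a measure $\pi_f$. Moreover, $d_\infty(p_f,p_g)=W_2(\pi_f,\pi_g)$ for $f,g\in\Gamma(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\inf s_f$ and $e(s)=\frac1s\int_0^ss_f^2(S_rx)\,dr$, so that $e(s)\downarrow\sigma^2$. Let $\zeta_t:[0,t]\to D$ be a geodesic from $x$ to $S_tx$, and let $0<s\le t$. By (F2) and (F3), $f(\zeta_t(s))\le f(x)-s\sigma^2$ and $d^2(x,\zeta_t(s))\le s^2e(s)$. Hence \eqref{eq:EVI-end} gives
\[
d(S_sx,\zeta_t(s))\le s\,\eta(s),\qquad\text{where }\eta(s):=\sqrt{3(e(s)-\sigma^2)}\to0.
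\]
In case (i), convexity of the distance yields $d(\zeta_s(r),\zeta_t(r))\le r\eta(s)$ for $r\le s$. So $\zeta_t$ converges to a ray $\zeta$ with $d(S_sx,\zeta(s))\le s\eta(s)$.

In case (ii), $\zeta_t$ is a displacement interpolation, so $W_2(\zeta_t(s),\frac st\cdot S_tx)\le W_2(x,\delta_0)$. Therefore $W_2(s^{-1}\cdot S_sx,\,t^{-1}\cdot S_tx)\le\eta(s)+W_2(x,\delta_0)/s$, and the limit exists. The last formula follows from the homogeneity of $W_2$.
\end{proof}

\section{Main result: Determination among nonconvex functions}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f\in\Gamma(X)$ and let $g$ be a regular function with $s_g=s_f$ on $X$.
\begin{enumerate}
\item[(i)] If $\rho(g)<+\infty$, then $\Lip(f-g)\le2\rho(g)$.
\item[(ii)] The functions $f$ and $g$ are equal up to an additive constant if and only if $g$ descends in the direction $p_f$.
\end{enumerate}
\end{theorem}

The idea is easiest to see for smooth functions on $\R^n$. The inequality $\|\nabla(f-\psi)\|\le\|\nabla f\|$ is equivalent to
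\[
\|\nabla\psi\|^2\le2\langle\nabla f,\nabla\psi\rangle .
\]
This property passes from $\psi$ to $\psi\circ S_h$, since $S_h$ is nonexpansive and maps the field $\nabla f$ to itself. Take $\psi=f-g$. Comparing the subsolution $f-\psi\circ S_h$ with the solution $g$ gives a maximum principle for the increment $\psi-\psi\circ S_h$. For this increment, the Neumann condition plays the role of a zero Dirichlet condition.

For later use we work under slightly weaker hypotheses. \emph{In this section $f\in\Gamma(X)$, $\ell:=s_f$, $\Omega:=\dom\ell$, and $g$ is a regular function with $s_g\le\ell$ and $\dom s_g=\Omega$.} By Lemma~\ref{lem:Ekeland}(ii), $\Omega$ is dense in $\dom f$ and in $\dom g$. So both functions equal $+\infty$ outside $D$, and we may assume that $X=D$. By \eqref{eq:smoothing}, $S_h(D)\subset\Omega$ for $h>0$. On $\Omega$ we define
\[
\psi:=f-g,\qquad\theta_h:=\psi-\psi\circ S_h .
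\]

\subsection{A Harnack-type inequality}

\begin{lemma}\label{lem:upper}
Let $u$ be regular and let $\omega:[0,t]\to X$ be a Lipschitz curve on which $s_u$ is bounded. Then $u\circ\omega$ is Lipschitz and $|(u\circ\omega)'|\le s_u(\omega)|\dot\omega|$ a.e., where $|\dot\omega|$ is the metric speed.
\end{lemma}

\begin{proof}
The function $u\circ\omega$ is continuous, and its slope is bounded by a constant $K$ at every point. Its lower right Dini derivative is thus at least $-K$, and its upper left Dini derivative is at most $K$. By the monotonicity theorem for Dini derivatives, it is $K$-Lipschitz. Where $(u\circ\omega)'$ and $|\dot\omega|$ exist, $|(u\circ\omega)'|=s_{u\circ\omega}\le s_u(\omega)|\dot\omega|$.
\end{proof}

\begin{lemma}\label{lem:Harnack}
The following hold.
\begin{enumerate}
\item[(i)] $0\le\theta_h\le2h\ell^2$ on $\Omega$, for every $h>0$.
\item[(ii)] For all $x\in D$, $y\in\Omega$ and $t>0$,
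\begin{equation}\label{eq:Harnack}
\psi(S_tx)\le\psi(y)+\frac{d^2(x,y)}{2t}.
\end{equation}
\item[(iii)] If $\theta_h\le ah$ on $\Omega$ for all $h>0$, then $\psi$ is $\sqrt{2a}$-Lipschitz on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:upper} and (F3), $|g(x)-g(S_hx)|\le f(x)-f(S_hx)\le h\ell^2(x)$.

(ii) Let $\zeta:[0,t]\to D$ be a geodesic from $y$ to $x$, of speed $\beta=d(x,y)/t$. Fix $\tau>0$ and, following \cite{MTV}, put $\omega(s)=S_{\tau+s}\zeta(s)$. By \eqref{eq:smoothing}, $\ell$ is bounded on $\omega$, and then $\omega$ is Lipschitz by (F1) and (F3). We have $\omega(s+\eps)=S_\eps x'$, where $x'=S_{\tau+s}\zeta(s+\eps)$ satisfies $d(x',\omega(s))\le\eps\beta$. So \eqref{eq:EVI-end} gives
\[
\frac{d^2(\omega(s+\eps),\omega(s))}{2\eps^2}+\frac{f(\omega(s+\eps))-f(\omega(s))}\eps+\frac12\ell^2(\omega(s+\eps))\le\frac{\beta^2}2.
\]
Let $\eps\downarrow0$. Since $\ell$ is lsc and Lemma~\ref{lem:upper} applies to $f$ and to $g$, we obtain almost everywhere
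\[
(\psi\circ\omega)'\le(f\circ\omega)'+\ell(\omega)|\dot\omega|\le(f\circ\omega)'+\tfrac12|\dot\omega|^2+\tfrac12\ell^2(\omega)\le\tfrac12\beta^2.
\]
Hence $\psi(S_{\tau+t}x)\le\psi(S_\tau y)+d^2(x,y)/2t$. By (i), we may let $\tau\downarrow0$.

(iii) By (ii), $\psi(x)-\psi(y)\le ah+d^2(x,y)/2h$ for $x,y\in\Omega$. Take the infimum over $h$.
\end{proof}

The next lemma turns \eqref{eq:Harnack} back into a bound on slopes.

\begin{lemma}\label{lem:transport}
For $x\in\Omega$, $y\in\dom f$, $0<t\le h$ and $0<\lambda\le1$,
\begin{equation}\label{eq:transport}
\lambda\big[\psi(S_hy)-\psi(S_{h+(1-\lambda)t}x)\big]\le f(y)-f(x)+\frac{d^2(x,y)}{2t}+\frac t2\ell^2(x).
\end{equation}
In particular, the function $w_h:=f-\psi\circ S_h$ satisfies
\begin{equation}\label{eq:subsolution}
w_h(x)-w_h(y)\le\frac{d^2(x,y)}{2t}+\frac t2\ell^2(x).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:Harnack} with time $\lambda t$ to the points $S_{h-\lambda t}y\in D$ and $S_{h-\lambda t}S_tx\in\Omega$. By (F1), the left-hand side of \eqref{eq:transport} is at most $d^2(y,S_tx)/2t$. Now use \eqref{eq:EVI-start}. The case $\lambda=1$ is \eqref{eq:subsolution}.
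\end{proof}

\subsection{A maximum principle and the Lipschitz estimate}

\begin{proposition}\label{prop:max}
Assume that $\ell\le\max\{s_g,c\}$ for some $c>\rho(g)$. Let $a\ge0$ be such that $\theta_h\le ah$ on $\{\ell\le c\}$ for all $h>0$. Then $\theta_h\le ah$ on all of $\Omega$, and $\Lip(f-g)\le\sqrt{2a}$. One can always take $a=2c^2$.
\end{proposition}

\begin{proof}
Fix $h,\tau>0$ and put $v:=w_h\circ S_\tau:D\to\R$. By \eqref{eq:subsolution} and (F1),
\[
v(z)-v(y)\le\frac{d^2(z,y)}{2t}+\frac t2\ell^2(S_\tau z)\qquad(z,y\in D,\ 0<t\le h).
\]
By \eqref{eq:smoothing}, $\ell\circ S_\tau$ is bounded on bounded sets, so $v$ is continuous. Taking $t=d(z,y)/k$ with $k>\ell(S_\tau z)$, we see that $s_v\le\ell\circ S_\tau$. Thus $s_v$ is finite and $s_v\le\ell$.

Fix $x\in\Omega$, and put $\alpha=v(x)-g(x)$ and $m=\min\{v-g,\alpha\}$. The function
\[
\Phi_N:=g-Nm=\max\{(1+N)g-Nv,\ g-N\alpha\}
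\]
is lsc. Lemma~\ref{lem:Ekeland}(iii) gives $z_N\in\dom g$ with $s_{\Phi_N}(z_N)\le c$ and $m(z_N)\to\alpha$.

We claim that $\ell(z_N)\le c$. Otherwise $s_g(z_N)=\ell(z_N)\in(c,+\infty]$. Choose $y_n\to z_N$ along which the difference quotients $(g(z_N)-g(y_n))/d(z_N,y_n)$ tend to $s_g(z_N)$. Since $s_v(z_N)$ is finite and at most $s_g(z_N)$, the corresponding quotients of both functions in the maximum have lower limit at least $s_g(z_N)$. The same then holds for $\Phi_N$, contradicting $s_{\Phi_N}(z_N)\le c$.

Using the claim and $f(S_\tau z_N)\le f(z_N)$, we get
\[
m(z_N)\le v(z_N)-g(z_N)\le\theta_{h+\tau}(z_N)\le a(h+\tau).
\]
Hence $\alpha\le a(h+\tau)$. On the other hand, $\alpha\ge\theta_h(x)-\tau\ell^2(x)$ by (F3) and Lemma~\ref{lem:Harnack}(i). Letting $\tau\downarrow0$ gives $\theta_h(x)\le ah$.

By Lemma~\ref{lem:Harnack}(iii), $\psi$ extends to a $\sqrt{2a}$-Lipschitz function on $D$. Lemma~\ref{lem:Ekeland}(ii) for $f$ and the lower semicontinuity of $g$ give $g\le f-\psi$ on $D$. In the same way $f\le g+\psi$. So $f=g+\psi$ on $D$. The last assertion is Lemma~\ref{lem:Harnack}(i).
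\end{proof}

\subsection{The condition at infinity}

Assume now that $s_g=\ell$ and $\rho(g)<+\infty$. By Proposition~\ref{prop:max}, $f=g+\psi$, where $\psi$ is $L$-Lipschitz on $D$ and $0\le\theta_h\le ah$ on $D$, for some constants $L$ and $a$. Define
\[
\bar\psi:=\int_0^\infty e^{-h}\,\psi\circ S_h\,dh,\qquad\theta:=\psi-\bar\psi=\int_0^\infty e^{-h}\theta_h\,dh.
\]
Both functions are Lipschitz, and $0\le\theta\le a$. The average $\bar\psi$ provides subsolutions that are strict wherever $\theta>0$.

\begin{lemma}\label{lem:strict}
Let $0<\lambda<1$, $w:=f-\lambda\bar\psi$, and $z\in\Omega$ with $\ell(z)>0$. As $y\to z$ in $\dom f$,
\[
w(z)-w(y)\le\Big(\ell(z)-\lambda(1-\lambda)\frac{\theta(z)}{\ell(z)}+o(1)\Big)\,d(z,y).
\]
\end{lemma}

\begin{proof}
Consider \eqref{eq:transport} with $x=z$ and $t=d(z,y)/\ell(z)$. Its right-hand side is $f(y)-f(z)+t\ell^2(z)$, which is nonnegative by (F2). The inequality holds for $h\ge t$. For $h<t$, its left-hand side is at most $L\,d(y,S_{(1-\lambda)t}z)\le2L\ell(z)t$. Integrating against $e^{-h}dh$ gives
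\[
\lambda\big[\bar\psi(y)-\bar\psi(S_{(1-\lambda)t}z)\big]\le f(y)-f(z)+t\ell^2(z)+2L\ell(z)t^2.
\]
Moreover, as $s\downarrow0$,
\[
\bar\psi(S_sz)=e^s\int_s^\infty e^{-h}\psi(S_hz)\,dh=\bar\psi(z)-s\theta(z)+o(s).
\]
Hence $w(z)-w(y)\le t\ell^2(z)-\lambda(1-\lambda)t\theta(z)+o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:max} with $a=2c^2$ and $c\downarrow\rho(g)$. In (ii), necessity follows from Proposition~\ref{prop:direction}. Conversely, let $g$ descend in the direction $p_f$, so that $\rho(g)=\sigma:=\inf\ell$. If $\sigma=0$, we conclude by (i). Assume that $\sigma>0$ and fix $\eps>0$.

\textbf{Step 1:} \emph{$\rho(g-\kappa\psi)\le\sigma+\eps\kappa$ for all small $\kappa>0$.}

Suppose this fails along a sequence $\kappa_n\downarrow0$. Each function $g-\kappa_n\psi$ is bounded from below on bounded sets. So we can choose $z_n$ with $|z_n|\ge n$ satisfying the first inequality below, and so far from $o$ that the second one holds too:
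\[
g(z_n)-\kappa_n\psi(z_n)\le-(\sigma+\eps\kappa_n)|z_n|,\qquad g(z_n)\ge-(\sigma+\tfrac12\eps\kappa_n)|z_n|.
\]
Subtracting, we get $\psi(z_n)\ge\frac\eps2|z_n|$. Since $\psi$ is Lipschitz, the two inequalities also show that $(z_n)$ is steep for $g$. Fix $x\in\Omega$ and put $t_n=|z_n|/\sigma$. The hypothesis on $g$ and Lemma~\ref{lem:Harnack}(i) give
\[
\psi(z_n)\le\psi(S_{t_n}x)+L\,d(z_n,S_{t_n}x)\le\psi(x)+o(|z_n|),
\]
a contradiction.

\textbf{Step 2:} \emph{$\theta=0$ on $\Omega$.}

Fix $x\in\Omega$, choose $\kappa\le1$ as in Step 1, and put $c=\sigma+2\eps\kappa$. For $N>0$ let $B=N+\kappa$ and $\lambda=N/B$. Then
\[
\Psi_N:=g-\kappa\psi-N\theta=(1+B)g-B(f-\lambda\bar\psi).
\]
Lemma~\ref{lem:Ekeland}(iii), with $u=g-\kappa\psi$ and $m=\theta$, gives points $z_N$ with $s_{\Psi_N}(z_N)\le c$ and $\liminf\theta(z_N)\ge\theta(x)$. Since $\Psi_N-g$ is Lipschitz, $z_N\in\Omega$. Also $\ell(z_N)\ge\sigma>0$. We evaluate the difference quotients of $\Psi_N$ along a sequence that realizes $s_g(z_N)=\ell(z_N)$. As $B(1-\lambda)=\kappa$, Lemma~\ref{lem:strict} yields
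\[
c\ge\ell(z_N)+\kappa\lambda\frac{\theta(z_N)}{\ell(z_N)}.
\]
Therefore $\sigma\le\ell(z_N)\le c$ and $\kappa\lambda\theta(z_N)\le c(c-\sigma)=2\eps\kappa c$. Letting $N\to\infty$ gives $\theta(x)\le2\eps(\sigma+2\eps)$. Since $\eps$ is arbitrary, $\theta(x)=0$.

Finally, $h\mapsto\theta_h(x)$ is nonnegative and continuous, so $\theta_h=0$ on $\Omega$ for all $h$. By Lemma~\ref{lem:Harnack}(iii), $\psi$ is constant.
\end{proof}

\begin{corollary}\label{cor:Hilbert}
Let $f$ be a lsc convex function on a Hilbert space $\HH$. Let $g$ be a regular function, for instance any continuous $g:\HH\to\R$, such that
\begin{enumerate}
\item[(i)] $s_g=s_f$; and
\item[(ii)] $g-\langle p_f,\cdot\rangle+\eps\|\cdot\|$ is bounded from below for every $\eps>0$.
\end{enumerate}
Then $g=f+\mathrm{cst}$. In particular, \eqref{eq:DST} holds for all lsc convex functions.
\end{corollary}

\begin{proof}
By (ii) and Lemma~\ref{lem:Ekeland}(i), $\rho(g)\le\|p_f\|=\inf s_g\le\rho(g)$. If $p_f\ne0$ and $(z_n)$ is steep for $g$, then (ii) forces $\langle p_f,z_n\rangle/\|z_n\|\to-\|p_f\|$, that is, $z_n/\|z_n\|\to-p_f/\|p_f\|$. So Theorem~\ref{thm:main} applies. A lsc convex function $g$ with $p_g=p_f$ is regular, and it satisfies (ii) because $p_f\in\overline{\partial g(\HH)}$.
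\end{proof}

\begin{remark}
Three examples on $\R$, each with $s_f=s_g$, show that Theorem~\ref{thm:main} is sharp.
\begin{itemize}
\item Let $f=0$, and let $g=0$ on $(-\infty,0]$ and $g=1$ on $(0,+\infty)$. Thus regularity cannot be weakened to lower semicontinuity.
\item Let $f(x)=\eps\sqrt{1+x^2}$ and $g=-f$. Then $\Lip(f-g)=2\eps=2\rho(g)$. So the constant in (i) is optimal, and no positive decay rate can be allowed in (ii) when $p_f=0$.
\item Let $f(x)=x$ and $g(x)=-|x|$. The decay rates agree and some steep sequences for $g$ have the right direction, but not all of them do.
\end{itemize}
\end{remark}

\section{The case where both functions are convex}

\begin{theorem}\label{thm:isometry}
Let $f,g\in\Gamma(X)$ satisfy $s_f=s_g$. Let $\gamma$ and $\nu$ be any gradient curves of $f$ and $g$, respectively. Then
\[
\Lip(f-g)=\lim_{t\to\infty}\frac{d(\gamma(t),\nu(t))}t=d_\infty(p_f,p_g).
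\]
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:main} and put $\sigma=\inf\ell$. By Theorem~\ref{thm:main}(i), $L:=\Lip(\psi)\le2\sigma$. By (F1), we may assume that both curves start in $\Omega$.

\textbf{Upper bound.} Let $\delta(t)=d(\gamma(t),\nu(t))$. Applying \eqref{eq:EVI-end} first to $f$ and then to $g$,
\[
\frac{\delta^2(t+\eps)-\delta^2(t)}{2\eps}\le f(\nu(t+\eps))-f(\gamma(t+\eps))+g(\gamma(t))-g(\nu(t+\eps)).
\]
As $\eps\downarrow0$, the right-hand side tends to $\psi(\nu(t))-\psi(\gamma(t))\le L\delta(t)$. Hence $\delta(t)\le\delta(0)+Lt$.

\textbf{Lower bound.} We may assume that $L>0$. We claim that
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac{\psi(\nu(t))}t\ge\frac{L^2}2.
\end{equation}
Let $0<\eps<L$. By Lemma~\ref{lem:Harnack}(iii), there are $x\in\Omega$ and $h>0$ with $\theta_h(x)>\frac h2(L^2-\eps^2)$. The left-hand side of \eqref{eq:growth} does not depend on $\nu(0)$, so we take $\nu(0)=x$.

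For $0<r\le h$, \eqref{eq:subsolution} gives $w_h(\nu(t))-w_h(\nu(t+r))\le r\ell^2(\nu(t))$, while $(g\circ\nu)'=-\ell^2(\nu)$ a.e. So the Lipschitz function $\theta_h=w_h-g$ is nondecreasing along $\nu$. Put
\[
\Delta_t=\psi(\nu(t+h))-\psi(\nu(t)),\qquad E_t=d\big(S_h\nu(t),\nu(t+h)\big).
\]
By \eqref{eq:EVI-start} for $f$, (F3) for $g$, and Proposition~\ref{prop:direction},
\begin{equation}\label{eq:E-Delta}
\frac{E_t^2}{2h}\le\Delta_t+h\big(\ell^2(\nu(t))-\sigma^2\big)=\Delta_t+o(1).
\end{equation}
On the other hand,
\[
\tfrac h2(L^2-\eps^2)+\Delta_t\le\theta_h(\nu(t))+\Delta_t=\psi(\nu(t+h))-\psi(S_h\nu(t))\le LE_t.
\]
Together these give $(E_t-hL)^2\le h^2\eps^2+o(1)$. Returning to \eqref{eq:E-Delta}, we get $\liminf\Delta_t\ge\frac h2(L-\eps)^2$. Summing the increments and letting $\eps\downarrow0$ proves \eqref{eq:growth}.

Exchanging $f$ and $g$, we also have $\liminf\,(-\psi(\gamma(t))/t)\ge L^2/2$. Therefore
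\[
L\delta(t)\ge\psi(\nu(t))-\psi(\gamma(t))\ge L^2t-o(t).\qedhere
\]
\end{proof}

In the Wasserstein space the identity reads $\Lip(f-g)=W_2(\pi_f,\pi_g)$. Applied to free energies, it gives a statement about a second-order equation. Let $V\in\mathcal C^2(\R^n)$ be convex with bounded Hessian, and let
\[
F_V(\varrho\,dx)=\int\varrho\log\varrho\,dx+\int V\varrho\,dx .
\]
Then $F_V\in\Gamma(\PP(\R^n))$, and its gradient flow is the law of the diffusion $dY_t=-\nabla V(Y_t)dt+\sqrt2\,dB_t$, see \cite[Section~11.2]{AGS}. Since $\nabla V$ is monotone, two independent copies satisfy $\frac d{dt}\mathbb E\|Y_t-Y_t'\|^2\le4n$. So $\pi_{F_V}$ is a Dirac mass, located at the asymptotic velocity $v_V:=\lim\mathbb E[Y_t]/t$.

\begin{corollary}\label{cor:Schrodinger}
Let $U,V\in\mathcal C^2(\R^n)$ be convex with bounded Hessians. Assume that $e^{-U/2}$ and $e^{-V/2}$ solve the same equation $\Delta u=qu$. Then
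\[
\sup_{\R^n}\|\nabla U-\nabla V\|=\|v_U-v_V\|.
\]
In particular, the two solutions are proportional if and only if $v_U=v_V$.
\end{corollary}

\begin{proof}
We have $4q=\|\nabla V\|^2-2\Delta V$. By \cite[Section~10.4]{AGS} and an integration by parts,
\[
s_{F_V}^2(\varrho\,dx)=\int\Big\|\frac{\nabla\varrho}\varrho+\nabla V\Big\|^2\varrho\,dx=\int\frac{\|\nabla\varrho\|^2}\varrho\,dx+4\int q\varrho\,dx .
\]
As $\nabla V$ grows at most linearly, the slope is finite exactly when the Fisher information is. The same holds for $U$, so $s_{F_U}=s_{F_V}$. The functional $\mu\mapsto\int(U-V)\,d\mu$ is continuous on $\PP(\R^n)$, has the same Lipschitz constant as $U-V$, and equals $F_U-F_V$ on their dense common domain. Apply Theorem~\ref{thm:isometry} and Proposition~\ref{prop:rays}(ii).
\end{proof}

\section{The Neumann problem at infinity in Hadamard spaces}

In this section $X$ is a Hadamard space and $\ell:X\to[0,+\infty]$ is a given proper function whose sublevel sets $C_c=\{\ell\le c\}$ are closed and convex. Put $\sigma=\inf\ell$. Let $P(\ell)$ be the set of directions that are represented, for every $c>\sigma$, by a geodesic ray of speed $\sigma$ contained in $C_c$. If $\sigma=0$, it consists of the zero direction. In a Hilbert space,
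\[
P(\ell)=\{p\,:\ \|p\|=\sigma,\ \ \ell(x-tp)\le\ell(x)\text{ for all }x\text{ and all }t\ge0\}.
\]

\begin{theorem}\label{thm:existence}
For every $p\in P(\ell)$, the problem
\begin{equation}\label{eq:Neumann}
\begin{cases}s_u=\ell\quad\text{on }X,\\ u\text{ descends in the direction }p\end{cases}
\end{equation}
has a regular solution $u_p$, unique up to an additive constant. This solution is convex, and $\Lip(u_p-u_q)=d_\infty(p,q)$ for $p,q\in P(\ell)$. Every lsc convex function with slope $\ell$ is of the form $u_p+\mathrm{cst}$ with $p\in P(\ell)$.
\end{theorem}

For example, if $\ell^2(x,y)=1+e^x+e^y$ on $\R^2$, then $P(\ell)$ is a quarter of the unit circle and $\nabla u_p=\big(\sqrt{p_1^2+e^x},\sqrt{p_2^2+e^y}\big)$.

Fix $p\in P(\ell)$. If $\sigma=0$, put $b=0$. If $\sigma>0$, the rays that represent $p$ are mutually asymptotic. Let $b$ be a Busemann function of their common point at infinity, and let $R_sx$ be the point at distance $s$ from $x$ on the ray from $x$ to that point. Recall from \cite[Chapter~II.8]{BH} that $b$ is convex and $1$-Lipschitz, that $b\circ R_s=b-s$, and that $R_s$ is nonexpansive. Moreover $R_s(C_c)\subset C_c$ for $c>\sigma$, since the ray from $x\in C_c$ is a limit of geodesics in $C_c$.

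We first solve a truncated problem. The formula below is a variant of the discrete representation formulas used for global slopes in \cite{LT}.

\begin{lemma}\label{lem:truncated}
For every $c>\sigma$ there is a lsc convex function $f_c\ge cb$ such that $f_c=cb$ on $C_c$ and $s_{f_c}=\ell$ outside $C_c$. If $\sigma=0$, then $s_{f_c}=0$ on $C_c$. If $\sigma>0$, then $s_{f_c}=c$ on $C_c$ and $f_c\circ R_s\le f_c-cs$ on $\dom\ell$.
\end{lemma}

\begin{proof}
A \emph{chain} from $x$ is a finite list $(x_i,c_i)_{i=0}^n$ with $x_0=x$, $c_0\ge\dots\ge c_n=c$ and $x_i\in C_{c_i}$. Let $u(x)$ be the infimum, over all chains from $x$, of the cost
\[
\sum_{i<n}c_i\,d(x_i,x_{i+1})+c\,b(x_n).
\]
Then $\dom u=\dom\ell$ and $u\ge cb$, with equality on $C_c$.

Let $k\ge c$, and let $j$ be the first index of a chain with $c_j\le k$. Inserting $(x_j,k)$ just before $(x_j,c_j)$ does not change the cost. So any two chains can be refined to have the same list of levels $(c_i)$. Interpolating their points along geodesics gives a chain, and the cost is convex along this interpolation. Hence $u$ is convex, and so is its lsc envelope $f_c$.

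With $k$ and $j$ as above, the cost of a chain from $y$ is at least $k\,d(y,x_j)$ plus the cost of its tail $(x_i,c_i)_{i\ge j}$. For $x\in C_k$, placing $(x,k)$ in front of this tail gives a chain from $x$. These two observations yield
\[
u(y)\ge\inf_{z\in C_k}\{k\,d(y,z)+u(z)\},\qquad u(x)\le u(y)+k\,d(x,y)\quad(x\in C_k,\ y\in X).
\]
The second inequality shows that $f_c=u$ on $\dom\ell$ and that $s_{f_c}\le\max\{\ell,c\}$. The right-hand side of the first one is continuous in $y$, so that inequality holds for $f_c$ as well. If $y\in\dom f_c\setminus C_k$, then $d(y,C_k)>0$, and (F2) gives $s_{f_c}(y)\ge k$. Therefore $s_{f_c}=\ell$ outside $C_c$.

If $\sigma=0$, the points of $C_c$ minimize $f_c$. If $\sigma>0$, applying $R_s$ to a chain lowers its cost by at least $cs$. This gives the last inequality of the statement, and with it $s_{f_c}\ge c$ on $C_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
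Let $\sigma<c'<c$. We compare $f_c$ and $f_{c'}$ by means of Proposition~\ref{prop:max}.

If $\sigma=0$, take $(f,g)=(f_{c'},f_c)$. Then $s_g\le s_f\le\max\{s_g,c\}$ and $\rho(g)=0$, so $\Lip(f_c-f_{c'})\le2c$.

If $\sigma>0$, take $(f,g)=(f_c,f_{c'})$. Then $s_f=\max\{s_g,c\}$ and $\rho(g)\le c'<c$. Let $z\in\{s_f\le c\}=C_c$. The right-hand side of \eqref{eq:EVI-start} vanishes for $x=z$, $t=h$ and $y=R_{ch}z$, so $S_hz=R_{ch}z$. Lemma~\ref{lem:truncated} then gives $\theta_h(z)\le c(c-c')h$. Hence $\Lip(f_c-f_{c'})\le\sqrt{2c(c-\sigma)}$.

In both cases $\Lip(f_c-f_{c'})\le\eps_c$, where $\eps_c\to0$ as $c\downarrow\sigma$. Fix $x_0\in\dom\ell$. The functions $f_c-f_c(x_0)$ converge pointwise to a convex function $u_p$ with $\Lip(u_p-f_c)\le\eps_c$. It follows that $u_p$ is lsc and that $s_{u_p}=\lim s_{f_c}=\ell$.

If $\sigma>0$, we also have $u_p(R_sx_0)\le u_p(x_0)-\sigma s$. So $(R_{\sigma t_n}x_0)$ is steep for $u_p$ whenever $t_n\to\infty$, and Proposition~\ref{prop:direction} shows that the Crandall--Pazy direction of $u_p$ is $p$. For $\sigma=0$ this is automatic. Thus $u_p$ solves \eqref{eq:Neumann}. Uniqueness follows from Theorem~\ref{thm:main}, and the formula for $\Lip(u_p-u_q)$ from Theorem~\ref{thm:isometry}.

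Finally, let $f$ be lsc and convex with $s_f=\ell$, and let $c>\sigma$. A gradient curve that starts in $C_c$ stays there by (F3). The ray of Proposition~\ref{prop:rays}(i) then lies in $C_c$ too. Hence $p_f\in P(\ell)$, and $f$ solves \eqref{eq:Neumann} with $p=p_f$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $g$ be a regular function on a Hadamard space whose slope is lsc and quasiconvex. Then $g$ is convex if and only if it descends in the direction of a geodesic ray of speed $\inf s_g$. In particular, $g$ is convex whenever $\rho(g)=0$.
\end{corollary}

\begin{proof}
Necessity follows from Propositions~\ref{prop:direction} and~\ref{prop:rays}. Conversely, put $\ell=s_g$ and let $g$ descend in the direction $p$ of such a ray. By Theorem~\ref{thm:existence}, it suffices to show that $p\in P(\ell)$. We may assume that $\sigma>0$.

Let $c>\sigma$ and let $(z_n)$ be steep for $g$. Lemma~\ref{lem:Ekeland}(i) gives $z_n'\in C_c$ with $g(z_n')+c\,d(z_n,z_n')\le g(z_n)$. For every $c'\in(\sigma,c)$ the function $g+c'|\cdot|$ is bounded from below, so
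\[
(c-c')\,d(z_n,z_n')\le(c'-\sigma)|z_n|+o(|z_n|).
\]
Letting $c'\downarrow\sigma$ shows that $d(z_n,z_n')=o(|z_n|)$. Thus $z_n'$ is at distance $o(|z_n'|)$ from the ray. By convexity of the distance, the geodesics from a fixed point of $C_c$ to $z_n'$ converge to an asymptotic ray, and this ray lies in $C_c$.
\end{proof}

\textbf{Open problems:} By Theorem~\ref{thm:isometry}, the functions of $\Gamma(X)$ with a given slope, taken modulo constants, are isometric to a set of directions. We have identified this set only for quasiconvex slopes on Hadamard spaces, and have no description of it for a general slope, even in $\R^n$. It would also be interesting to classify the regular solutions that have the minimal decay rate $\inf\ell$ but several steep directions, and in particular to decide when they are infima of convex solutions.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

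\bibitem{BCD} T.~Z.~Boulmezaoud, P.~Cieutat and A.~Daniilidis, Gradient flows, second-order gradient systems and convexity, \emph{SIAM J. Optim.} 28 (2018), 2049--2066.

\bibitem{BDL} T.~Z.~Boulmezaoud, A.~Daniilidis and T.~M.~L\^e, A convexity criterion via the De Giorgi slope, arXiv:2606.01154.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CL} P.-E.~Caprace and A.~Lytchak, At infinity of finite-dimensional CAT(0) spaces, \emph{Math. Ann.} 346 (2010), 1--21.

\bibitem{DaSa} S.~Daneri and G.~Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008), 1104--1122.

\bibitem{DLS} A.~Daniilidis, T.~M.~L\^e and D.~Salas, Metric compatibility and determination in complete metric spaces, arXiv:2308.14877.

\bibitem{DS} A.~Daniilidis and D.~Salas, Determination of functions by metric slopes, arXiv:2109.13721.

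\bibitem{DST} A.~Daniilidis, D.~Salas and S.~Tapia-Garc\'ia, Determination of (unbounded) convex functions via Crandall-Pazy directions, arXiv:2504.07259.

\bibitem{HS} H.~Hirai and K.~Sakabe, Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems, arXiv:2404.09746.

\bibitem{IZ} M.~Ivanov and N.~Zlateva, Slopes and Moreau-Rockafellar theorem, arXiv:2309.03505.

\bibitem{KM} A.~Karlsson and G.~A.~Margulis, A multiplicative ergodic theorem and nonpositively curved spaces, \emph{Comm. Math. Phys.} 208 (1999), 107--123.

\bibitem{LT} T.~M.~L\^e and S.~Tapia-Garc\'ia, On (discounted) global Eikonal equations in metric spaces, arXiv:2410.00530.

\bibitem{MTV} L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov, The dynamical Schr\"odinger problem in abstract metric spaces, arXiv:2012.12005.

\bibitem{MS} M.~Muratori and G.~Savar\'e, Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties, \emph{J. Funct. Anal.} 278 (2020), 108347.

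\bibitem{PSV} P.~P\'erez-Aros, D.~Salas and E.~Vilches, Determination of convex functions via subgradients of minimal norm, \emph{Math. Program.} 190 (2021), 561--583.

\bibitem{TZ} L.~Thibault and D.~Zagrodny, Determining functions by slopes, \emph{Commun. Contemp. Math.} 25 (2023).

\bibitem{Wang} F.-Y.~Wang, Harnack inequalities on manifolds with boundary and applications, \emph{J. Math. Pures Appl.} 94 (2010), 304--321.

\end{thebibliography}

\end{document}
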